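\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathcal M}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\nod}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Def}{\operatorname{Def}}

\title[Direction distribution: rate and uniformity]{Rate of convergence and uniformity for the direction distribution of random nodal components}
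\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eswarathasan and Wigman showed that, on a closed surface, the numbers of tangencies between a fixed vector field and the nodal components of a random band-limited function have a universal limit distribution, in probability. We prove this law in every dimension, with a power-saving error term that holds outside an event of superpolynomially small probability. At frequency $T$, for a band of fixed relative width and a generic vector field, the error in total variation is $O(T^{-1/2+\eps})$. With a smaller exponent, the law holds simultaneously for all direction fields that vary slowly on the scale of the wavelength, even those chosen after the function is sampled. It can fail for fields that vary at the wavelength. We also obtain a power saving in the Nazarov--Sodin law on every closed manifold.
\end{abstract}

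\maketitle

\section{Introduction}

\subsection{Counting nodal components}

Let $f$ be a smooth function on a closed connected smooth Riemannian manifold $(\M,g)$ of dimension $d\ge2$. Its \emph{nodal components} are the connected components of $f^{-1}(0)$, and $\nod(f)$ denotes their number. Nazarov and Sodin \cite{NS09,NS16} proved a law of large numbers for $\nod(f)$ in a wide class of Gaussian ensembles. Their method was refined to sort the components by topology (Sarnak--Wigman \cite{SW}), by volume (Beliaev--Wigman \cite{BW}), and by the number of tangencies to a vector field (Eswarathasan--Wigman \cite{EW}). On a general manifold these results rest on the ergodic theorem and give no rate of convergence. This paper makes the last of them quantitative and uniform.

\subsection{The ensembles}

Let $\{\varphi_j\}$ be a real orthonormal basis of $L^2(\M)$ with $\Delta\varphi_j+t_j^2\varphi_j=0$, $t_j\ge0$. Fix $\alpha\in[0,1]$. If $\alpha<1$, put $\eta=(1-\alpha)T$. If $\alpha=1$, let $\eta=\eta(T)$ satisfy $\eta\to\infty$ and $\eta=o(T)$. The random band-limited function is
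\begin{equation}\label{eq:f}
f_T=\kappa^{-1/2}\sum_{T-\eta<t_j<T}c_j\varphi_j,\qquad \kappa=(2\pi)^{-d}\vol\{\xi\in\R^d:T-\eta<|\xi|<T\},
\end{equation}
where the $c_j$ are independent standard Gaussians. We set
\[
N=T^{d-1}\eta\asymp\kappa,\qquad
\theta=\begin{cases}\eta^{-1/2}\asymp T^{-1/2},&\alpha<1,\\ \eta^{-1/2}+(\eta/T)^{1/2},&\alpha=1.\end{cases}
\]

We also allow the \emph{random spherical harmonics} of degree $l$ on $\M=S^2$. For these, the sum in \eqref{eq:f} runs over one eigenspace, and we put $\alpha=1$, $T=N=l+\frac12$, $\kappa=T/2\pi$ and $\theta=T^{-1/4}$. In all cases $\theta\to0$, and for large $T$
\begin{equation}\label{eq:par}
N\ge T,\qquad \theta\ge N^{-1/(2d)}\ge\max\{T^{-1/2},N^{-1/4}\}.
\end{equation}

The scaling limit of $f_T$ is the stationary centred Gaussian field $\g_\alpha$ on $\R^d$ with covariance $\int e^{i\langle\xi,u\rangle}d\rho_\alpha(\xi)$. Here $\rho_\alpha$ is the uniform probability measure on $\{\alpha\le|\xi|\le1\}$, which is the unit sphere when $\alpha=1$.

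\subsection{Direction distribution and the main result}

\subsubsection{Earlier work}

The total number of nodal points with a prescribed direction was studied by Rudnick and Wigman \cite{RW} on the torus. Gayet and Welschinger \cite{GW} counted the critical points of a Morse function restricted to a random nodal hypersurface. Eswarathasan and Wigman \cite[Theorem 1.1]{EW} counted tangencies on each component separately. For $d=2$ and a fixed smooth vector field with finitely many zeros, they proved that the empirical distribution of these counts converges in probability, in total variation, to a universal measure $\mu_\alpha$ with support $2\Z_{>0}$. They also raised the questions of uniformity in the vector field and of nonconstant fields in the plane \cite[\S2.2]{EW}. We know of no later strengthening of their theorem.

\subsubsection{Direction fields}

A \emph{direction field} $H$ is a $C^2$ field of tangent hyperplanes over an open set $U_H\subseteq\M$. We identify $H(x)$ with the orthogonal projection onto it. A $C^2$ vector field $V$ defines the direction field $V^\perp$ over $\{V\ne0\}$. On a surface it also defines $\R V$, which is the setting of \cite{EW}. For a nodal component $\gamma$ of $f$, let
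\[
k_H(\gamma)=\#\{x\in\gamma\cap U_H:\ H(x)\nabla f(x)=0\}\in\Z_{\ge0}\cup\{\infty\}
\]
be its number of tangencies. The counting measure and the \emph{direction distribution} are
\[
\nu(f,H)=\sum_\gamma\dirac_{k_H(\gamma)},\qquad \mu_f(H)=\frac{\nu(f,H)}{\nod(f)},
\]
with $\mu_f(H)=\dirac_0$ if $\nod(f)=0$. We write $\|\cdot\|$ for the $\ell^1$ norm of a measure, and $\Dc(\mu,\mu')=\frac12\|\mu-\mu'\|$ for the total variation distance.

Let $r_H(x)$ be the largest $r\le1$ such that $H$ is defined on the open ball $B(x,r)$ and satisfies $|\nabla H|\le r^{-1}$ and $|\nabla^2H|\le r^{-2}$ there. Put $r_H=0$ off $U_H$. The function $r_H$ is $1$-Lipschitz. Our estimates depend on $H$ only through
\[
\sigma_T(H)=\int_\M\frac{dx}{\sqrt{1+Tr_H(x)}},
\]
which is small precisely when $r_H$ is much larger than the wavelength $1/T$ on most of $\M$.

\subsubsection{Statement of the main result}

\begin{theorem}\label{thm:main}
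For every $d\ge2$ and $\alpha\in[0,1]$ there is a probability measure $\mu_\alpha$, depending only on $d$ and $\alpha$ and with support exactly $2\Z_{>0}$, that has the following property. For each of the ensembles above and all $\eps\in(0,\frac14)$, $A>0$, there is a constant $C$ such that for $T\ge C$:
\begin{enumerate}
\item Every direction field $H$ satisfies
\[
\Pr\Big(\Dc(\mu_{f_T}(H),\mu_\alpha)>C\big(\theta+\sigma_T(H)\big)^{1-\eps}\Big)\le T^{-A}.
\]
\item Outside a single event of probability at most $T^{-A}$,
\[
\Dc(\mu_{f_T}(H),\mu_\alpha)\le C\big(\theta+\sigma_T(H)\big)^{1/4-\eps}\quad\text{for all direction fields }H.
\]
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:as}
Use the same coefficients $c_j$ for all $T$. Let $H$ be defined by a $C^2$ vector field $V$ whose zero set has measure zero. Then $\Dc(\mu_{f_T}(H),\mu_\alpha)\to0$ almost surely. If $\alpha<1$ and $|V|^{-1/2}$ is integrable, as it is when the zeros of $V$ are nondegenerate, then almost surely
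\[
\Dc(\mu_{f_T}(H),\mu_\alpha)=O(T^{-1/2+\eps})\quad\text{for every }\eps>0.
\]
\end{cor}

\subsubsection{Comments on the main result}

The first assertion of Corollary \ref{cor:as} already contains \cite[Theorem 1.1]{EW}, so for $d=2$ our $\mu_\alpha$ is theirs. Theorem \ref{thm:main} settles the question of uniformity: in (1) the field may depend on $T$, and in (2) it may depend on $f_T$ as well. All that convergence requires is that $Tr_H\to\infty$ in measure. This cannot be weakened to $Tr_H$ being bounded away from zero.

\begin{prop}\label{prop:sharp}
On $\R^2/2\pi\Z^2$ let $H_{\lambda,T}$ be spanned by $(\cos nx_1,\sin nx_1)$, where $n=\lceil\lambda T\rceil$, so that $Tr_H\asymp1/\lambda$. Then
\[
\lim_{\lambda\to\infty}\liminf_{T\to\infty}\E\,\Dc(\mu_{f_T}(H_{\lambda,T}),\mu_\alpha)=1.
\]
\end{prop}

The proof also shows that in the plane the limit law for a nonconstant field can differ from $\mu_\alpha$, which answers the question in \cite[\S2.2.3]{EW}.

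\subsection{Application to the nodal count}

Let $c_{d,\alpha}>0$ be the Nazarov--Sodin constant of $\g_\alpha$, that is, its mean number of compact nodal components per unit volume.

\begin{cor}\label{cor:count}
For $\eps\in(0,\frac14)$ and $A>0$ there is $C$ such that for $T\ge C$ and $\delta\ge C\theta$,
\begin{align*}
\Pr\big(|T^{-d}\nod(f_T)-c_{d,\alpha}\vol\M|>C\theta^{1-\eps}\big)&\le T^{-A},\\
\Pr\big(T^{-d}\nod(f_T)<c_{d,\alpha}\vol\M-C\delta^{1-\eps}\big)&\le Ce^{-\delta^3N/8}.
\end{align*}
\end{cor}

Thus $\nod(f_T)=c_{d,\alpha}\vol(\M)T^d+O(T^{d-1/2+\eps})$ with overwhelming probability when $\alpha<1$. The numbers of nodal domains and of nodal components differ by $O_\M(1)$. Hence the second estimate proves, for the ensembles \eqref{eq:f}, the nodal lower concentration property conjectured by Beliaev, Muirhead and Wigman \cite{BMW}.

Exponential concentration of the nodal count was known for exact eigenfunctions on the sphere \cite{NS09}, on tori (Rozenshein \cite{Ro}) and in the plane (Priya \cite{Pr}, who also treats nesting). For band-limited functions, Muirhead and Wigman \cite{MW} proved exponential concentration of the volume of the positive set.

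\section{Outline of the proofs and discussion}

\subsection{Outline}

There are three steps.

First we couple $f_T$ with $\g_\alpha$, with error $\theta$, on a ball whose radius is $1/\theta$ wavelengths (\S\ref{sec:local}). Both fields are driven by one white noise, and their kernels are compared in $L^2$ using the leading term of Hadamard's parametrix. Couplings on a bounded number of wavelengths underlie \cite{SW,EW}. Dierickx, Nourdin, Peccati and Rossi \cite{DNPR} constructed one on logarithmically growing balls, for narrow windows on surfaces without conjugate points.

Next we show that a perturbation of size $\delta$ changes the tangency counts of only about a proportion $\delta$ of the components (\S\S\ref{sec:geom}--\ref{sec:euclid}). This is a quantitative form of the stability arguments in \cite{NS09,SW,EW}. Instead of discarding small components, we bound all moments of the local nodal count by Yomdin's method of polynomial approximation \cite{Yo}; see also \cite{LS}. The integral-geometric sandwich of \cite{NS16}, used with a radius that varies with $r_H$, then gives the mean of $\nu(f_T,H)$.

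Finally we apply Gaussian isoperimetry, following \cite{NS09} (\S\ref{sec:global}). It shows that there are enough components with each number of tangencies, and not too many in total. For Theorem \ref{thm:main}(2) it is used twice, first on a Euclidean ball and then on $\M$.

\subsection{Further questions}

We do not claim that the exponents in Theorem \ref{thm:main} are optimal. We also do not know whether $T^{-A}$ can be replaced by an exponential bound on a general smooth manifold. As the next theorem shows, the only obstacle is an excess in the total number of components.

\subsection{A counting form of Theorem \ref{thm:main}}

Let $\m_\alpha(k)$ be the mean number per unit volume of compact nodal components of $\g_\alpha$ that have $k$ tangencies to a constant direction field (see Proposition \ref{prop:euclid}). Then $c_{d,\alpha}=\|\m_\alpha\|$. Define
\[
\mu_\alpha=\frac{\m_\alpha}{c_{d,\alpha}},\qquad \bar\m=\vol(\M)\m_\alpha,\qquad \Def(H)=\big\|\big(\bar\m-T^{-d}\nu(f_T,H)\big)_+\big\|.
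\]

\begin{theorem}\label{thm:count}
For $\eps\in(0,\frac14)$ and $A>0$ there is $C$ such that for $T\ge C$:
\begin{enumerate}
\item If $\delta\ge2(\theta+\sigma_T(H))$, then $\Pr(\Def(H)>C\delta^{1-\eps})\le Ce^{-\delta^3N/8}$.
\item If $\delta\ge2\theta^{1/4}$, then outside an event of probability at most $e^{-N^{1/4}}$ we have $\Def(H)\le C\delta^{1-\eps}$ for all $H$ with $\sigma_T(H)\le\delta^4$.
\item $\Pr(T^{-d}\nod(f_T)>\|\bar\m\|+C\theta^{1-\eps})\le T^{-A}$.
\end{enumerate}
\end{theorem}

\subsection*{Conventions}

From now on $\eps$ is small and fixed, and $T$ is large. Constants, including those implied by $\ll$, may depend on $\M$, the ensemble, $\eps$ and $A$. They never depend on $T$, $H$, $\delta$, $R$ or a base point. A term $O(\eps)$ in an exponent has a constant depending only on $d$, so it suffices to prove Theorem \ref{thm:count} with exponents $1-O(\eps)$. Since $\Def(H)\le\|\bar\m\|$, we may and do assume that $\delta$ is smaller than a suitable constant. Measurability of the nodal counts is routine; see the appendix of \cite{SW}.

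\section{Some facts from geometry}\label{sec:geom}

Let $X$ be either $\R^d$ or the rescaled manifold $\M_T=(\M,T^2g)$. Except in \S\ref{sec:coupling}, distances, derivatives and volumes $|\cdot|$ refer to $X$, while $r_H$ and $\sigma_T$ keep their original meaning. We write $B(R)$ for the centred Euclidean ball. In normal coordinates on a ball of radius at most $3\sqrt T$, the metric of $\M_T$ is Euclidean up to $O(1/T)$ in every $C^m$ norm.

Fix a maximal $\frac14$-separated subset of $X$. The closed balls $Q$ of radius $\frac14$ about its points are called \emph{cells}; they cover $X$. Let $Q^+$ be the concentric closed ball of radius $2$, and let $n_Q=n_Q(F)$ be the number of nodal components of $F$ that meet $Q$. All functions $F$ below are smooth.

\subsection{A local bound for the nodal count}

\begin{lemma}[Cf.\ \cite{Yo}]\label{lem:yomdin}
Let $m\ge1$ and $0<\tau\le K$. If $|F|+|\nabla F|\ge\tau$ and $\|F\|_{C^m}\le K$ on $\overline B(z,1)$, then at most $C_m(K/\tau)^{d/m}$ nodal components of $F$ meet $\overline B(z,\frac12)$.
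\end{lemma}

\begin{proof}
Let $S=\{|F|\le\tau/4\}\cap\overline B(z,\frac12)$. Starting from $y\in S$, follow $\dot x=-F(y)\nabla F(x)/|\nabla F(x)|^2$ for unit time. Along the path $F(x(s))=(1-s)F(y)$, so $|\nabla F|\ge3\tau/4$ and the speed is at most $\frac13$. This gives a continuous map $S\to F^{-1}(0)$ that fixes the zeros. Hence a connected subset of $S$ meets at most one nodal component.

In normal coordinates, cut $\overline B(z,\frac12)$ by a grid of mesh $c_m(\tau/K)^{1/m}$, with $c_m$ small. On each piece, a Taylor polynomial $p$ of degree $m-1$ satisfies $|F-p|\le\tau/8$. The part of the piece where $|p|\le\tau/8$ contains all its zeros of $F$ and lies in $S$. It is defined by boundedly many polynomial inequalities of bounded degree, so it has $O_m(1)$ components by the Milnor--Thom bound \cite{Mi}. Now sum over the pieces.
\end{proof}

\subsection{Persistence of tangencies}

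Call $H$ \emph{tame} on a set if it is defined there with $|\nabla H|,|\nabla^2H|\le1$. Let $L$ be the endomorphism $e\mapsto H\nabla_e(H\nabla F)$ of $H(x)$, and put
\[
\beta(F,H)=\min\big\{|F|+|\nabla F|,\ |F|+|H\nabla F|+|\det L|\big\}.
\]
The tangencies on a regular component $\gamma$ are the zeros of the section $H\nabla F$ of $H|_\gamma$. At such a zero $T_x\gamma=H(x)$, and the derivative of the section is $L$. So wherever $\beta>0$, the nodal set is regular and the tangencies are nondegenerate.

\begin{defn}\label{def:stable}
Given $\delta$, set $K=\delta^{-\eps}$, $\tau=K^d\delta$ and $m=\lceil d/\eps\rceil$. The pair $(F,H)$ is \emph{stable} on a set $G$ if $H$ is tame, $\|F\|_{C^m}\le K$ and $\beta(F,H)\ge\tau$ on $G$. A compact nodal component $\gamma$ is \emph{stable} if the pair is stable on its closed $1$-neighbourhood $\gamma^+$. A cell $Q$ is \emph{bad} if the pair is not stable on $Q^+$.
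\end{defn}

A compact component that is not stable meets a bad cell. Since $K/\tau\le1/\delta$, Lemma \ref{lem:yomdin} shows that
\begin{equation}\label{eq:few}
\text{every cell meets $O(K)$ stable components.}
\end{equation}

\begin{lemma}\label{lem:persist}
Let $(F_0,H_0)$ be stable on $G$. Let $(F_1,H_1)$ be defined near $G$, with $\|F_1-F_0\|_{C^2(G)}\le3\delta$ and $\|H_1-H_0\|_{C^1(G)}\le3\delta$. For $i\in\{0,1\}$, the compact nodal components $\gamma$ of $F_i$ with $\gamma^+\subseteq G$ map injectively to compact nodal components $\gamma'\subseteq\gamma^+$ of $F_{1-i}$, in such a way that $k_{H_{1-i}}(\gamma')=k_{H_i}(\gamma)$.
\end{lemma}

\begin{proof}
Let $F_s=(1-s)F_0+sF_1$. Define $H_s$ by interpolating linearly between nearby unit normals of $H_0$ and $H_1$, so that $\|H_s-H_0\|_{C^1(G)}\ll\delta$. The entries of $L$ are $O(K)$, and they vary by $O(K\delta)$ with $s$. Hence $\beta(F_s,H_s)\ge\tau-CK^{d-1}\delta\ge\tau/2$ on $G$.

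Move $\gamma$ from $s=i$ to $s=1-i$ by the flow
\[
\dot x=-(F_1-F_0)\frac{\nabla F_s}{|\nabla F_s|^2}.
\]
The flow preserves the equation $F_s=0$, and its speed there is at most $6\delta/\tau\le\frac12$. So it exists for the whole time and stays in the interior of $\gamma^+$. The image $\gamma_s$ is a compact connected hypersurface in the regular part of $F_s^{-1}(0)$, and is therefore a nodal component. Distinct components have distinct images, by uniqueness for the differential equation. All zeros of $H_s\nabla F_s$ on $\gamma_s$ are nondegenerate. By compactness and the implicit function theorem, their number does not depend on $s$.
\end{proof}

\section{Direction distribution for the Euclidean field}\label{sec:euclid}

\subsection{Bad cells are rare}

Call a smooth centred Gaussian field $F$ on $X$ \emph{regular} if, uniformly in $x$ and $T$:
\begin{itemize}
\item[(R1)] $\E|\nabla^iF(x)|^2\le C_i$ for all $i\ge0$;
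\item[(R2)] for all orthonormal $e_1,\dots,e_{d-1}\in T_xX$, the covariance matrix of the vector
$\big(F,\nabla F,(\nabla^2F(e_i,e_j))_{i\le j}\big)(x)$ is at least $c\,\mathrm{Id}$, with $c>0$.
\end{itemize}
The field $\g_\alpha$ is regular. Indeed, a quadratic polynomial vanishing on the unit sphere is a multiple of $|\xi|^2-1$. So the monomials of degree at most $2$ other than $\xi_d^2$ are linearly independent in $L^2(\rho_\alpha)$, and (R2) follows by isotropy. We show in \S\ref{sec:local} that $f_T$ is regular on $\M_T$.

\begin{lemma}\label{lem:bad}
Let $F$ be regular and let $Q$ be a cell.
\begin{enumerate}
\item All moments of $n_Q$ and of $\|F\|_{C^i(Q^+)}$, $i\ge0$, are bounded.
\item If $H$ is tame on $Q^+$, then $\E[(1+n_Q)\mathbf 1_{Q\text{ bad}}]\ll\delta^{1-O(\eps)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds for $\|F\|_{C^i(Q^+)}$ follow from (R1), Gaussianity and Sobolev embedding.

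Fix $x\in Q^+$. In an orthonormal basis of $H(x)$, the entry $L_{ij}$ is $\nabla^2F(e_i,e_j)$ plus a linear function of $\nabla F$. Let $D_j$ be the leading principal minors of $L$, with $D_0=1$. Then $D_j$ is affine in $\nabla^2F(e_j,e_j)$, with slope $D_{j-1}$. Given all the other coordinates in (R2), this variable is Gaussian with variance at least $c$. Hence
\[
\E\big[|D_j|^{\eps-1}\,\big|\,F(x),\nabla F(x)\big]\ll\E\big[|D_{j-1}|^{\eps-1}\,\big|\,F(x),\nabla F(x)\big].
\]
By induction and Markov's inequality, $|\det L|\le t$ has conditional probability $O(t^{1-\eps})$. Since $(F(x),\nabla F(x))$ has bounded density,
\[
\Pr(\beta(x)\le t)\ll t^{d+1-\eps}\qquad(t>0).
\]
If $\|F\|_{C^m(Q^+)}\le K$, then $\beta$ is $O(K^{d-1})$-Lipschitz on $Q^+$. Taking a $\tau$-net of $Q^+$, we get
\begin{equation}\label{eq:bad}
\Pr(Q\text{ bad})\ll\Pr\big(\|F\|_{C^m(Q^+)}>K\big)+\tau^{-d}(K^{d-1}\tau)^{d+1-\eps}\ll\delta^{1-O(\eps)}.
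\end{equation}

The same net argument, applied to $|F|+|\nabla F|$ alone, shows that its minimum over $Q^+$ is at most $t$ with probability $O(t^{1/2})$. So the ratio of $\|F\|_{C^i(Q^+)}$ to this minimum exceeds $\lambda$ with probability $O_i(\lambda^{-1/4})$. Lemma \ref{lem:yomdin} gives $\Pr(n_Q>\lambda)\ll_i\lambda^{-i/(4d)}$ for every $i$, which proves (1). Part (2) follows from (1), \eqref{eq:bad} and H\"older's inequality.
\end{proof}

\subsection{The limit measure}

Let $\nu(F,H;B)$ be the sum of $\dirac_{k_H(\gamma)}$ over the compact nodal components of $F$ contained in $B$.

\begin{prop}\label{prop:euclid}
There is a finite measure $\m_\alpha$ with the following properties.
\begin{enumerate}
\item For every constant direction field $\zeta$ and every $R\ge1$,
\[
\big\|\E\nu(\g_\alpha,\zeta;B(R))-|B(R)|\m_\alpha\big\|\ll R^{d-1}.
\]
\item $\sum_kk\,\m_\alpha(k)<\infty$.
\item The support of $\m_\alpha$ is $2\Z_{>0}$.
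\end{enumerate}
\end{prop}

For the total count in the plane, an estimate like (1) is in \cite{KW}. The proofs of (2) and (3) follow \cite{EW} and Canzani--Sarnak \cite{CS}.

\begin{proof}
(1) Mark each compact component by its lexicographically smallest point. The marks of the components with $k$ tangencies form a stationary point process. Let $\m_\alpha(k)$ be its intensity; the total is finite by Lemma \ref{lem:bad}(1). A component that is marked in $B(R)$ but not contained in it meets one of the $O(R^{d-1})$ cells along $\partial B(R)$. This proves the estimate. By isotropy, the estimate implies that $\m_\alpha$ does not depend on $\zeta$.

(2) Letting $\delta\to0$ in \eqref{eq:bad} shows that almost surely $\beta(\g_\alpha,\zeta)>0$ everywhere. The tangencies are the zeros of the stationary nondegenerate Gaussian map $(\g_\alpha,\zeta\nabla\g_\alpha):\R^d\to\R^d$. By the Kac--Rice formula \cite[Theorem 6.2]{AW}, their mean number in $B(R)$ is $C|B(R)|$. Now apply (1) and Fatou's lemma.

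(3) Since $\beta>0$, the height function normal to $\zeta$ is a Morse function on each compact component $\gamma$. It has at least two critical points, and their number has the parity of the Euler characteristic of $\gamma$. The latter is even, because $\gamma$ bounds a compact domain.

Conversely, let $k\ge2$ be even. Starting from a round sphere and introducing $k/2-1$ cancelling pairs of critical points, we obtain an embedded sphere on which the height function is Morse with $k$ critical points. Approximating a defining function in $C^2$ by a polynomial makes the sphere real analytic. Dilate it so that the domain $\Omega$ it bounds has first Dirichlet eigenvalue $1$. By analytic boundary regularity, the first eigenfunction extends to a solution $h$ of $\Delta h+h=0$ near $\overline\Omega$. By Hopf's lemma, $\nabla h\ne0$ on $\partial\Omega$.

We use the Lax--Malgrange theorem in the following form (see \cite{EPS,CS}). Near a compact set with connected complement, any solution of $\Delta h+h=0$ is a $C^2$ limit, on that set, of linear combinations of $\cos\langle\xi,\cdot\rangle$ and $\sin\langle\xi,\cdot\rangle$ with $|\xi|=1$. These combinations lie in the support of the law of $\g_\alpha$, because $\operatorname{supp}\rho_\alpha$ contains the unit sphere. Hence, with positive probability, $\g_\alpha$ is as close to $h$ as we wish in $C^2$ on a neighbourhood of $\overline\Omega$. By the implicit function theorem it then has a component near $\partial\Omega$ with exactly $k$ tangencies. Thus $\m_\alpha(k)>0$.
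\end{proof}

\section{Local results on the manifold}\label{sec:local}

For $x\in\M$, identify $T_x\M$ isometrically with $\R^d$ and put $f_{x,T}(u)=f_T(\exp_x(u/T))$. This is $f_T$ in normal coordinates of $\M_T$.

\begin{prop}\label{prop:coupling}
For every $x$ there is a jointly Gaussian coupling of $f_T$ and $\g_\alpha$ such that
\begin{gather}
\E|f_{x,T}(u)-\g_\alpha(u)|^2\ll\theta^2\qquad(|u|\le3/\theta),\label{eq:L2}\\
\Pr\big(\|f_{x,T}-\g_\alpha\|_{C^2(B(2/\theta))}>\theta^{1-\eps}\big)\ll\theta^2.\label{eq:C2}
\end{gather}
Moreover, $f_T$ is regular on $\M_T$.
\end{prop}

\subsection{The local mean}

Given $H$, set
\[
R(x)=\min\big\{\theta^{-1},\sqrt{1+Tr_H(x)}\big\},\qquad B_x=B(x,R(x))\subseteq\M_T.
\]

\begin{prop}\label{prop:localmean}
For all $H$ and $x$,
\[
\left\|\frac{\E\nu(f_T,H;B_x)}{|B(R(x))|}-\m_\alpha\right\|\ll R(x)^{-1+O(\eps)}.
\]
\end{prop}

\begin{proof}[Proof assuming Proposition \ref{prop:coupling}]
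By Lemma \ref{lem:bad}(1) we may assume that $R=R(x)$ is large. Then $Tr_H(x)\ge R^2/2$, so on $B(x,2R)$ the field $H$ is tame and $|\nabla H|\le2/R^2$. Identify this ball with $B(2R)$ by normal coordinates. In either metric, $H$ is within $O(1/R)$ in $C^1$ of the constant field $\zeta=H(x)$.

Take $\delta=R^{-1+\eps}\ge\theta^{1-\eps}$. Off the event in \eqref{eq:C2}, the pairs $(f_T,H)$ and $(\g_\alpha,\zeta)$ are $3\delta$-close in either metric. Apply Lemma \ref{lem:persist} once in $\M_T$ and once in $\R^d$. The stable components of either function in $B(R-1)$ inject into the components of the other in $B(R)$, with the same numbers of tangencies. Therefore
\[
\|\nu(f_T,H;B_x)-\nu(\g_\alpha,\zeta;B(R))\|
\]
is at most the number of components of the two functions in $B(R)$ that meet a bad cell or the shell $B(R)\setminus B(R-1)$. By Lemma \ref{lem:bad}, the mean of this number is $O(R^d\delta^{1-O(\eps)}+R^{d-1})$. The event in \eqref{eq:C2} contributes $O(R^d\theta)=O(R^{d-1})$, by Cauchy--Schwarz. Proposition \ref{prop:euclid}(1) completes the proof.
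\end{proof}

\subsection{Proof of Proposition \ref{prop:coupling}: the coupling}\label{sec:coupling}

Here we use the original metric $g$. Write $P=\sqrt{-\Delta}$, and let $\Delta_0$, $P_0$ be the Euclidean operators. We need the spectral cluster bound of H\"ormander \cite{Ho}, extended to derivatives by Xu \cite{Xu}:
\begin{equation}\label{eq:cluster}
\sum_{t\le t_j\le t+1}|\nabla^i\varphi_j(y)|^2\le C_i(1+t)^{d-1+2i}\qquad(t\ge0,\ y\in\M).
\end{equation}
It gives (R1) for $f_T$ at once.

Fix radii $0<r_0<r_1$ below the injectivity radius. Let $\Theta_y$ be the volume density in normal coordinates at $y$, regarded as a function on $B(y,r_1)$. For $q$ supported in $B(r_1)$, put
\[
\I_yq=\Theta_y^{-1/2}\cdot(q\circ\exp_y^{-1}).
\]
This is an isometry of $L^2(B(r_1))$ into $L^2(\M)$. On distributions supported in $\overline B(r_0)$ it is bounded in every Sobolev norm $\|\cdot\|_{(s)}$, uniformly in $y$.

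\begin{lemma}\label{lem:centre}
Let $q$ be smooth, radial and supported in $\overline B(r_0)$. For small $u$ and $y=\exp_xu$,
\[
\|\I_yq-\I_x[q(\cdot-u)]\|_2\ll|u|\,\|q\|_2+|u|^2\|w\cdot\nabla q(w)\|_2.
\]
\end{lemma}

\begin{proof}
Let $z=\exp_x(u+w)$. The function $\Gamma(u,w)=\dist(y,z)^2-|w|^2$ is smooth for small $u$ and $|w|\le r_1$. Both $\Gamma$ and $\partial_w\Gamma$ vanish at $w=0$. Also $\Gamma(0,w)=0$. Finally $\partial_u\Gamma(0,w)=0$, since by the first variation formula the two endpoints contribute $-2w$ and $2w$. Taylor's formula gives $|\Gamma|\ll|u|^2|w|^2$. Thus $\dist(y,z)/|w|\in[1-\lambda,1+\lambda]$ with $\lambda=C|u|^2$.

Writing $q$ as a function of the radius, we obtain
\[
|q(\dist(y,z))-q(|w|)|\le\int_{1-\lambda}^{1+\lambda}|w|\,|q'(s|w|)|\,ds.
\]
By Minkowski's inequality, the right side has $L^2$ norm $O(\lambda\|w\cdot\nabla q\|_2)$. It remains to note that $\Theta_y(z)^{-1/2}=\Theta_x(z)^{-1/2}+O(|u|)$.
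\end{proof}

Let $\Pi_y=\sum\varphi_j(y)\varphi_j$, summed over the indices in \eqref{eq:f}. We treat band-limited functions first. Put $\Lambda=\{t\in\R:T-\eta<|t|<T\}$ and $\chi=\psi*\mathbf 1_\Lambda$. Here $\psi$ is a fixed real even Schwartz function of integral $1$, with $\hat\psi$ supported in $(-r_0,r_0)$. Define
\[
\Pi^0=\mathbf 1_\Lambda(P_0)\dirac_0,\qquad q=\chi(P_0)\dirac_0.
\]
The function $q$ is smooth and radial, and it is supported in $\overline B(r_0)$ by finite propagation speed. For $t\ge0$, both $|\chi-\mathbf 1_\Lambda|$ and $|\chi'|$ are $O_n((1+\dist(t,\{T-\eta,T\}))^{-n})$ for every $n$. So \eqref{eq:cluster} and Plancherel's theorem give
\begin{equation}\label{eq:smooth}
\begin{gathered}
\|\Pi_y-\chi(P)\dirac_y\|_2+\|\Pi^0-q\|_2\ll T^{(d-1)/2},\\
\|q\|_2\ll T^{d/2},\qquad\|w\cdot\nabla q\|_2\ll T^{(d+1)/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:wave}
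Uniformly in $y$, we have $\|\chi(P)\dirac_y-\I_yq\|_2\ll T^{(d-1)/2}$.
\end{lemma}

\begin{proof}
On functions of $r=\dist(y,\cdot)$, the Laplacian acts as $\partial_r^2+(\frac{d-1}r+\partial_r\log\Theta_y)\partial_r$. Hence every smooth radial $p$ satisfies
\[
\Delta\I_yp=\I_y\Delta_0p+b_y\I_yp,\qquad b_y=\Theta_y^{1/2}\Delta\Theta_y^{-1/2},
\]
and $b_y$ is smooth. The identity extends to radial distributions by mollification.

Let $s=\frac d2-\frac34$ and $p(t)=\cos(tP_0)\dirac_0$ for $|t|\le r_0$. Since $s+1>d/2$, we have $\|p(t)\|_{(-s-1)}\ll1$. The difference $e(t)=\cos(tP)\dirac_y-\I_yp(t)$ has zero Cauchy data and solves $(\partial_t^2-\Delta)e=b_y\I_yp$. The operator $\sin(tP)/P$ gains one derivative, so Duhamel's formula gives $\|e(t)\|_{(-s)}\ll1$.

The function to be estimated is $E=\frac1{2\pi}\int\hat\chi(t)e(t)\,dt$. Thus $\|E\|_{(-s)}\ll\|\hat\chi\|_1\ll\log T$. Estimating its two terms separately, by \eqref{eq:cluster} and Plancherel, gives $\|E\|_{(d)}\ll T^{3d/2}$. By interpolation,
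\[
\|E\|_2\ll T^a\log T,\qquad a=\frac{3ds}{2(d+s)}=s+\frac{3s}{4(d+s)}<s+\frac14=\frac{d-1}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Let $W$ be white noise on $\M$ and let $W'$ be an independent white noise on $\R^d$. Since $\I_x$ is an isometry,
\[
W_0(\phi)=W\big(\I_x(\phi\mathbf 1_{B(r_1)})\big)+W'\big(\phi\mathbf 1_{\R^d\setminus B(r_1)}\big)
\]
is white noise on $\R^d$.

We will also use the following observation. Let $\g'(u)=\int e^{i\langle\xi,u\rangle}Z(d\xi)$ be an isotropic Gaussian field of variance $1$ with absolutely continuous spectral measure $\rho'$. Replacing $\xi$ by $\xi/|\xi|$ in the exponent produces a copy of $\g_1$ with
\begin{equation}\label{eq:radial}
\E|\g'(u)-\g_1(u)|^2\le|u|^2\int(|\xi|-1)^2\,d\rho'(\xi).
\end{equation}

\emph{Band-limited functions.} Realise $f_T(y)$ as $\kappa^{-1/2}W(\Pi_y)$, and define $\g'(Tu)=\kappa^{-1/2}W_0(\Pi^0(\cdot-u))$. Let $y=\exp_xu$ with $|u|\le3/(\theta T)\le3T^{-1/2}$. Lemmas \ref{lem:centre} and \ref{lem:wave}, together with \eqref{eq:smooth}, give
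\[
\|\Pi_y-\I_x[q(\cdot-u)]\|_2+\|\Pi^0-q\|_2\ll T^{(d-1)/2}.
\]
Hence $\E|f_T(y)-\g'(Tu)|^2\ll T^{d-1}/\kappa\ll1/\eta\le\theta^2$. The spectral measure of $\g'$ is the uniform probability measure on $1-\eta/T<|\xi|<1$. If $\alpha<1$, then $\g'=\g_\alpha$. If $\alpha=1$, the additional error in \eqref{eq:radial} is at most $(3/\theta)^2(\eta/T)^2\le9\theta^2$. This proves \eqref{eq:L2}.

\emph{Spherical harmonics.} Take $r_0=2\pi/3$. Choose a smooth $\omega\ge0$ on $[0,\pi]$ that vanishes on $[r_0,\pi]$ and satisfies $\omega(r)^2+\omega(\pi-r)^2=2$. Put $\omega_x=\omega(\dist(x,\cdot))$. The products $\Pi_y\Pi_{y'}$ are invariant under the antipodal map, so we may realise $f_T(y)$ as $\kappa^{-1/2}W(\omega_x\Pi_y)$. Let $q(w)=\kappa\,\omega(|w|)J_0(T|w|)$. Since $|J_0(t)|+|J_0'(t)|\ll t^{-1/2}$,
\[
\|q\|_2\ll T^{1/2},\qquad\|w\cdot\nabla q\|_2+\|(\Delta_0+T^2)q\|_2\ll T^{3/2}.
\]
Hilb's formula \cite[Theorem 8.21.6]{Sz} states that, uniformly for $r=\dist(y,\cdot)\le r_0$,
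\[
\kappa^{-1}\Pi_y=(r/\sin r)^{1/2}J_0(Tr)+O(T^{-3/2}).
\]
Thus $\|\omega_y\Pi_y-\I_yq\|_2\ll1$. For $y=\exp_xu$ with $|u|\le3T^{-3/4}$, the bound $|\omega_x-\omega_y|\ll|u|$ and Lemma \ref{lem:centre} now give $\|\omega_x\Pi_y-\I_x[q(\cdot-u)]\|_2\ll1$.

So $f_{x,T}$ is within $O(T^{-1/2})$, in $L^2(\Pr)$, of the isotropic field defined by $\g'(Tu)=\kappa^{-1/2}W_0(q(\cdot-u))$. In particular $\g'$ has variance $1+O(T^{-1/2})$. Its spectral measure satisfies
\[
\int(|\xi|-1)^2\,d\rho'\le\kappa^{-1}T^{-4}\|(\Delta_0+T^2)q\|_2^2\ll T^{-2}.
\]
Normalising $\g'$ and applying \eqref{eq:radial} proves \eqref{eq:L2}.

\emph{Derivatives.} Let $F=f_{x,T}-\g_\alpha$. For $n=n(\eps)$ large, on any unit ball we have the interpolation inequality $\|F\|_{C^2}\ll\|F\|_{L^2}^{1-\eps/2}\|F\|_{C^n}^{\eps/2}$. By \eqref{eq:L2}, (R1) and Gaussianity, $\E\|F\|_{C^2}^p\ll_p\theta^{p(1-\eps/2)}$ for every $p$, on each unit ball in $B(3/\theta)$. Markov's inequality and a union bound over $O(\theta^{-d})$ balls give \eqref{eq:C2}. The same moment bound shows that the covariance of the $2$-jet of $f_{x,T}$ at $0$ converges to that of $\g_\alpha$, uniformly in $x$. This gives (R2).
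\end{proof}

\section{Proof of Theorem \ref{thm:main}: global results}\label{sec:global}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries assuming Theorem \ref{thm:count}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The support of $\mu_\alpha$ is given by Proposition \ref{prop:euclid}(3). We have
\[
\|\bar\m\|\,\Dc(\mu_{f_T}(H),\mu_\alpha)\le\|T^{-d}\nu(f_T,H)-\bar\m\|=2\Def(H)+\big(T^{-d}\nod(f_T)-\|\bar\m\|\big).
\]
Theorem \ref{thm:count}(3) bounds the last term. For (1), apply Theorem \ref{thm:count}(1) with $\delta=2(\theta+\sigma_T(H))$; by \eqref{eq:par}, $\delta^3N/8\ge T^{1/4}$. For (2), apply Theorem \ref{thm:count}(2) with $\delta=2^j\theta^{1/4}$ for $j=1,2,\dots$, stopping once $\delta^4\ge\vol\M$. This takes $O(\log T)$ steps. For each $H$, use the smallest of these $\delta$ with $\sigma_T(H)\le\delta^4$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:as} and \ref{cor:count}]
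If $H$ is defined by $V$, then $|\nabla^iH|\le C_V|V|^{-i}$ for $i=1,2$. Since $V$ is Lipschitz, it follows that
\begin{equation}\label{eq:rV}
r_H\ge c_V|V|.
\end{equation}
So $\sigma_T(H)\to0$ by dominated convergence, and $\sigma_T(H)=O(T^{-1/2})$ if $|V|^{-1/2}$ is integrable. As $T$ ranges over $[n,n+1]$, only $O(n^{2d})$ different sets of indices occur in \eqref{eq:f}. Theorem \ref{thm:main}(1) and the Borel--Cantelli lemma give Corollary \ref{cor:as}.

For Corollary \ref{cor:count}, let $V$ be the gradient of a Morse function, so that $\sigma_T(H)\ll\theta$. Apply parts (1) and (3) of Theorem \ref{thm:count}, noting that $\|\bar\m\|-T^{-d}\nod(f_T)\le\Def(H)$.
\end{proof}

\subsection{The global mean}

\begin{prop}\label{prop:mean}
For every $H$, $\ \|T^{-d}\E\nu(f_T,H)-\bar\m\|\ll(\theta+\sigma_T(H))^{1-O(\eps)}$.
\end{prop}

\begin{proof}
For $S\subseteq\M_T$ put
\[
w(S)=\int_{\M_T}\mathbf 1_{S\subseteq B_x}\frac{dx}{|B(R(x))|}.
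\]
The function $R^2\ge1$ is $1$-Lipschitz on $\M_T$. So $|R(x)-R(y)|\le1$ whenever $\dist(x,y)\le R(x)+R(y)$. The set $\{x:y\in B_x\}$ therefore lies between $B(y,R(y)-1)$ and $B(y,R(y)+1)$, and $w(\{y\})=1+O(1/R(y))$. If $\gamma$ is a nodal component and $y\in\gamma$, then by connectedness
\[
0\le w(\{y\})-w(\gamma)\le\int_{\M_T}\mathbf 1_{\gamma\cap\partial B_x\ne\emptyset}\frac{dx}{|B(R(x))|}.
\]
Sum over $\gamma$ and use Lemma \ref{lem:bad}(1), noting that $\partial B_x$ meets $O(R(x)^{d-1})$ cells. This gives
\[
\E\left\|\nu(f_T,H)-\int_{\M_T}\frac{\nu(f_T,H;B_x)}{|B(R(x))|}\,dx\right\|\le\E\sum_\gamma|1-w(\gamma)|\ll\int_{\M_T}\frac{dx}{R(x)}.
\]
The last integral is $O(T^d(\theta+\sigma_T(H)))$. Now integrate Proposition \ref{prop:localmean} over $x$ and apply H\"older's inequality.
\end{proof}

\subsection{Lower deviations}

We treat two settings together:
\begin{itemize}
\item[(a)] $F=f_T$, $B=B^+=\M_T$ and $N_B=N$;
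\item[(b)] $F=\g_\alpha$, $B=B(R-1)$, $B^+=B(R)$ and $N_B=R$, where $R$ is large.
\end{itemize}
Write $F=F^c=\sum c_j\phi_j$, where $\{\phi_j\}$ is an orthonormal basis of the Cameron--Martin space. For $v\in\ell^2$ we claim that
\begin{equation}\label{eq:CM}
\sum_{Q\cap B\ne\emptyset}\|F^v\|_{C^2(Q^+)}^2\ll\frac{|B|\,|v|^2}{N_B}.
\end{equation}
By Sobolev embedding it suffices to bound each derivative of $F^v$ in $L^2$. In (a), elliptic regularity and $t_j\le T$ give $\|\nabla^iF^v\|_{L^2(\M_T)}^2\ll_iT^d|v|^2/\kappa$. In (b), each partial derivative has the form $h=\int e^{i\langle\xi,\cdot\rangle}\phi\,d\rho_\alpha$ with $\|\phi\|_{L^2(\rho_\alpha)}\le|v|$. Take a Schwartz function $\Psi\ge\mathbf 1_{B(2)}$ with compactly supported Fourier transform. Schur's test gives
\[
\int|h(u)|^2\Psi(u/R)\,du\ll R^d\sup_\xi\rho_\alpha\big(B(\xi,C/R)\big)|v|^2\ll R|v|^2\le R^{d-1}|v|^2.
\]
This proves \eqref{eq:CM}.

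We use the Gaussian isoperimetric inequality \cite{Bo} in the following form (cf.\ \cite{Ma}). Let $\Ac$ be a set of coefficient sequences of positive probability, and let $r>0$. Then, outside an event of probability at most $e^{-r^2/4}/\Pr(\Ac)$,
\begin{equation}\label{eq:iso}
c=c'+v\quad\text{for some }c'\in\Ac,\ |v|\le r.
\end{equation}
Call a cell meeting $B$ \emph{disturbed} if $\|F^v\|_{C^2(Q^+)}>\delta/2$. By \eqref{eq:CM}, the number of disturbed cells is
\begin{equation}\label{eq:dist}
O\big(|B|\,r^2/(\delta^2N_B)\big).
\end{equation}

\begin{lemma}\label{lem:lower}
In either setting, let $\delta\ge2N_B^{-1/4}$. Suppose that $H$ is tame on $Q^+$ for all but $O(\delta|B|)$ of the cells meeting $B$. Then the following holds outside an event of probability $O(e^{-\delta^3N_B/8})$. Every pair $(F',H')$ with $\|F'-F\|_{C^2(B^+)}\le2\delta$ and $\|H'-H\|_{C^1(B^+\cap U_H)}\le2\delta$ satisfies
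\[
\sum_{k\le1/\delta}\Big(\E\nu(F,H;B)(k)-\nu(F',H';B^+)(k)\Big)_+\ll\delta^{1-O(\eps)}|B|.
\]
\end{lemma}

\begin{proof}
Fix $S\subseteq\Z\cap[0,1/\delta]$. Let $Y(c)$ count the stable components $\gamma\subseteq B$ of $F^c$ with $k_H(\gamma)\in S$. By \eqref{eq:few} and Lemma \ref{lem:bad},
\[
0\le Y\ll K|B|,\qquad\E Y\ge\E\nu(F,H;B)(S)-C\delta^{1-O(\eps)}|B|.
\]
The first bound implies that $\Ac=\{Y\ge\E Y-\delta K|B|\}$ has probability $\gg\delta$. So \eqref{eq:iso} holds with $r^2=\delta^3N_B$, outside an event of probability $O(\delta^{-1}e^{-\delta^3N_B/4})$.

By \eqref{eq:dist} there are then $O(\delta|B|)$ disturbed cells. By \eqref{eq:few} they meet $O(K\delta|B|)$ stable components of $F^{c'}$. For every other stable component $\gamma\subseteq B$ we have $\|F'-F^{c'}\|_{C^2(\gamma^+)}\le3\delta$. Lemma \ref{lem:persist} gives
\[
\nu(F',H';B^+)(S)\ge Y(c')-CK\delta|B|\ge\E\nu(F,H;B)(S)-C\delta^{1-O(\eps)}|B|.
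\]
Now take a union bound over the at most $2^{1+1/\delta}$ sets $S$. Since $\delta^3N_B/8\ge2/\delta$, the total exceptional probability is $O(e^{-\delta^3N_B/8})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\begin{proof}[Proof of (1): one direction field]
If $H$ is not tame on $Q^+$, then $Tr_H\le4$ on $Q$. There are $O(T^d\sigma_T(H))=O(\delta T^d)$ such cells. Also $\delta\ge2N^{-1/4}$ by \eqref{eq:par}. Apply Lemma \ref{lem:lower} in setting (a) with $(F',H')=(f_T,H)$, and use Proposition \ref{prop:mean} to replace the mean by $T^d\bar\m$. The terms with $k>1/\delta$ contribute $O(\delta)$ to $\Def(H)$, by Proposition \ref{prop:euclid}(2).
\end{proof}

\begin{proof}[Proof of (2): all direction fields]
Let $R=16\delta^{-4}\le1/\theta$. Let $\Gc$ be the set of functions $F$ on $B(R)$ with the following property: whenever $\|F'-F\|_{C^2}\le2\delta$ and $H'$ is within $\delta$ in $C^1$ of some constant field,
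\begin{equation}\label{eq:G}
\left\|\left(\m_\alpha-\frac{\nu(F',H';B(R))}{|B(R)|}\right)_+\right\|\le C\delta^{1-O(\eps)}.
\end{equation}
Apply Lemma \ref{lem:lower} in setting (b) to each member of a $\delta$-net of constant fields, and use Proposition \ref{prop:euclid}(1),(2). With suitable constants in \eqref{eq:G}, this shows that $\g_\alpha\in\Gc$ outside an event of probability $O(\delta^{1-d}e^{-2/\delta})=O(\delta)$.

Call $x\in\M_T$ \emph{typical} for $c$ if, in some normal coordinates at $x$, the function $f_T^c$ is at $C^2(B(R))$-distance less than $\delta$ from $\Gc$. This is an open condition on $(x,c)$. By \eqref{eq:C2}, each $x$ is typical with probability $1-O(\delta)$. By Markov's inequality, the set $\Ac$ of those $c$ whose atypical points have volume at most $C\delta T^d$ has probability at least $\frac12$.

Apply \eqref{eq:iso} in setting (a) with $r^2=\delta^3R^{-d}N$. By \eqref{eq:par},
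\[
r^2\gg\delta^{4d+3}N\ge\theta^{d+3/4}N\ge N^{\frac12-\frac3{8d}}\ge N^{5/16}.
\]
So the exceptional probability is at most $e^{-N^{1/4}}$. The exceptional event does not involve $H$.

Now let $c=c'+v$ as in \eqref{eq:iso}, and let $H$ be any direction field with $\sigma_T(H)\le\delta^4$. Discard three sets of points $x$:
\begin{itemize}
\item those that are atypical for $c'$;
\item those within distance $R$ of a disturbed cell;
\item those with $Tr_H(x)<\delta^{-6}$.
\end{itemize}
Each set has volume $O(\delta T^d)$, by the choice of $\Ac$, by \eqref{eq:dist} and by the definition of $\sigma_T$ respectively. At every remaining point, in suitable normal coordinates, $f_T^c$ is at distance less than $2\delta$ from $\Gc$. Moreover $H$ is within $O(R\delta^6+1/T)=O(\delta^2)$ of a constant field in $C^1(B(R))$. So \eqref{eq:G} holds for the measure $\nu(f_T,H;B(x,R))$.

Finally, a given component lies in $B(x,R)$ only for a set of $x$ of volume at most $(1+C/T)|B(R)|$. Hence, as measures,
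\[
\int_{\M_T}\frac{\nu(f_T,H;B(x,R))}{|B(R)|}\,dx\le(1+C/T)\,\nu(f_T,H).
\]
Integrating \eqref{eq:G} over the remaining points gives $\Def(H)\ll\delta^{1-O(\eps)}$.
\end{proof}

\begin{proof}[Proof of (3): no excess of components]
Take $\delta=2N^{-1/4}\le2\theta$, so that $K\gg T^{\eps/4}$. By Lemma \ref{lem:bad}(1), outside an event of probability $O(T^{-A-1})$,
\begin{equation}\label{eq:max}
n_Q(f_T)\le K\quad\text{for all cells }Q.
\end{equation}
Let $H=V^\perp$, where $V$ is the gradient of a fixed Morse function. By \eqref{eq:rV}, $\sigma_T(H)\ll\theta$, and $H$ is tame on $Q^+$ for all but $O(1)$ cells. Let $b(c)$ be the number of bad cells for $(f_T^c,H)$, and put $Z(c)=\nod(f_T^c)+Kb(c)$. Proposition \ref{prop:mean} and Lemma \ref{lem:bad} give
\[
\E Z\le\big(\|\bar\m\|+C\theta^{1-O(\eps)}\big)T^d.
\]
By Markov's inequality, $\Ac=\{Z\le\E Z+\delta T^d\}$ has probability $\gg\delta$. So \eqref{eq:iso} holds with $r^2=\delta^3N=8N^{1/4}$, outside an event of probability $O(T^{-A-1})$. There are then $O(\delta T^d)$ disturbed cells.

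Consider the components of $f_T^c$ that meet no disturbed cell and no cell that is bad for $c'$. By Lemma \ref{lem:persist} with $i=1$, they inject into the components of $f_T^{c'}$. Counting the other components by \eqref{eq:max}, we obtain
\[
\nod(f_T^c)\le\nod(f_T^{c'})+K\big(b(c')+C\delta T^d\big)\le\big(\|\bar\m\|+C\theta^{1-O(\eps)}\big)T^d.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}: failure at the wavelength}

\begin{proof}
Let $\zeta$ be the horizontal field on $\M_T$, and fix a small $\delta$. By Lemma \ref{lem:bad}, Proposition \ref{prop:mean} and $\m_\alpha(0)=0$, the mean number of components that are not stable for $\zeta$, or have no horizontal tangent, is $O(\delta^{1/2}T^2)+o(T^2)$.

Any other component has curvature at most $K/\tau\le1/\delta$. Follow it for length $\delta$ from a horizontal tangency. Its tangent turns by at most one radian, so the first coordinate changes monotonically, by at least $\delta/2$. Meanwhile $H_{\lambda,T}$ turns by at least $\lambda\delta/2$. The component therefore has at least $(\lambda\delta/2-1)/\pi-1$ tangencies to $H_{\lambda,T}$.

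By Corollary \ref{cor:count}, $\nod(f_T)\gg T^2$ with probability tending to $1$. So for every $k$ and all sufficiently large $\lambda$,
\[
\liminf_{T\to\infty}\E\,\Dc(\mu_{f_T}(H_{\lambda,T}),\mu_\alpha)\ge\mu_\alpha([0,k])-C\delta^{1/2}.
\]
Let $\lambda\to\infty$, and then $k\to\infty$ and $\delta\to0$.
\end{proof}

In the plane, let $H_\lambda$ be spanned by $(\cos\lambda u_1,\sin\lambda u_1)$. Every compact component has a horizontal tangent, so the same argument gives $\E\nu(\g_\alpha,H_\lambda;B(R))(2)\ll\delta^{1/2}R^2$ for large $\lambda$. For a constant field this mean is asymptotic to $\m_\alpha(2)|B(R)|$, with $\m_\alpha(2)>0$. Thus the direction distribution in the plane does depend on the vector field.

\end{document}
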